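\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\Gamma}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{introA}{Corollary~\ref{cor:li}}
\newtheorem*{introB}{Theorem~\ref{thm:onerelator}}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}

\title{Stably Free Modules and the Abundance of Exotic Presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57M20; Secondary 20C07, 20F05, 55P15}

\begin{document}

\begin{abstract}
To each pair of elements $a,b$ of a group $G$, with $a$ of finite order in the abelianization of $\langle a,b\rangle$, we associate a family of stably free $\Z G$-modules of rank one, and we realize these modules by $2$-complexes. When $a$ survives in a locally indicable quotient of $G$, we determine the primes modulo which each module is free. We deduce that there are infinitely many homotopy types of finite $2$-complexes with Euler characteristic one and fundamental group $G$ whenever $G$ is a non-abelian Baumslag--Solitar group, the group of a non-trivial knot of tunnel number one, or a two-generator one-relator group of first Betti number one whose relator is not a power of a primitive element. In particular, a solvable group of geometric dimension two admits an exotic presentation if and only if it is not abelian.
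\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A \textbf{$2$-complex} is a finite connected CW complex of dimension at most two. Up to homotopy, these are the complexes associated to finite presentations of groups. It follows from Tietze's theorem that two $2$-complexes with isomorphic fundamental groups and equal Euler characteristics become homotopy equivalent once enough copies of $S^2$ are wedged onto each. In $1976$ Metzler and Dunwoody discovered that the spheres cannot always be cancelled~\cite{Me,Du}. The cancellation problem asks for which groups, and how badly, this failure occurs.

The problem takes a particularly clean form when $G$ is \textbf{two-dimensional}, by which we mean that $G$ is the fundamental group of an aspherical $2$-complex $X$. Knot groups and finitely generated torsion-free one-relator groups are examples. We write $\chi(G)=\chi(X)$. A $2$-complex with fundamental group $G$ is \textbf{standard} if it is homotopy equivalent to one of
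$$
X,\qquad X\vee S^2,\qquad X\vee S^2\vee S^2,\qquad\dots
$$
Otherwise the complex, and any presentation that gives rise to it, is \textbf{exotic}. The second homotopy group of such a complex is a stably free $\Z G$-module, and the complex is exotic exactly when this module is not free. An exotic complex has Euler characteristic at least $\chi(G)+1$ (Proposition~\ref{prop:standard}). Free groups and $\Z^2$ have no exotic complexes~\cite{Wa,Sw}.

Stably free modules that are not free have long been known over many group rings. For instance, Artamonov constructed them for non-abelian torsion-free solvable groups~\cite{Ar}. The difficulty is to realize a given module by a presentation, which is an instance of Wall's D(2) problem~\cite{Wa}. This has been accomplished one group at a time. Dunwoody's exotic complex has the trefoil group as its fundamental group. Berridge and Dunwoody found infinitely many stably free modules of rank one for the same group~\cite{BD}, and Harlander and Jensen later realized infinitely many of them. They also found an exotic complex for the Baumslag--Solitar group $BS(2,3)$~\cite{HJ}. Here
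$$
BS(u,v)=\langle x,y~|~yx^uy^{-1}=x^v\rangle,\qquad uv\neq 0.
$$
All of these examples come from unusual generating pairs of the group. For the Klein bottle group, Harlander and Misseldine proposed algebraic candidates~\cite{HM} and Mannan produced an exotic presentation~\cite{Ma}. Lustig gave the first group with infinitely many homotopy types of a fixed Euler characteristic~\cite{Lu}, and Nicholson used free products to obtain exotic complexes arbitrarily far above the minimal Euler characteristic~\cite{Ni}. To our knowledge, the existence of even one exotic complex has remained open for each of the solvable groups $BS(1,v)$ with $|v|\geq 2$, and for every hyperbolic knot group.

Our main purpose is to show that cancellation fails, and fails infinitely often, for a general reason that can be seen in a single two-generator subgroup. Recall that a group is \textbf{locally indicable} if each of its non-trivial finitely generated subgroups maps onto $\Z$. Let $\beta_1$ denote the first Betti number.

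\begin{introA}
Suppose $G$ is a locally indicable two-dimensional group that contains a non-cyclic two-generator subgroup $H$ with $\beta_1(H)=1$. Then there are infinitely many homotopy types of exotic $2$-complexes with fundamental group $G$ and Euler characteristic $\chi(G)+1$.
\end{introA}

This settles the existence of exotic complexes for three familiar classes: Baumslag--Solitar groups, two-dimensional solvable groups, and the groups of knots of tunnel number at most one (which include all two-bridge knots and all torus knots). In each class the abelian groups have no exotic complexes, and every other group has infinitely many (Corollary~\ref{cor:classes}).

The presentations are easy to write down. Take $G=BS(1,2)=\langle a,b~|~r\rangle$, where $r=a^2ba^{-1}b^{-1}$, and for $k\geq 2$ consider
\begin{equation}\label{eq:example}
\langle\, a,b~|~ara^{-1}=r^k,\ \ brb^{-1}=r^{k-1}\,\rangle .
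\end{equation}
These relations force $r=1$, so each of them presents $G$. We shall see that all of the resulting complexes are exotic and that no two are homotopy equivalent. The same statement holds for the group of the figure-eight knot, on taking $r=a_1a_0^{-1}a_1^2a_2^{-1}$ with $a_i=b^iab^{-i}$.

We now describe the method and its antecedents. The second homotopy module of~\eqref{eq:example} is the module of linear relations between the elements $a-k$ and $b-(k-1)$ of $\Z G$. The collapse of the presentation onto $G$ is an argument with conjugate powers of the kind used by Higman~\cite{Hi2} (Section~\ref{sec:complexes}). To prove that such a module is not free we examine leading coefficients in a twisted Laurent polynomial ring. This idea is Stafford's~\cite{St}. We need a version with no chain conditions, since our group rings are usually neither Noetherian nor Ore (Section~\ref{sec:laurent}). A grading argument in the spirit of~\cite{Hi1} then carries the conclusion to an arbitrary locally indicable group. As in~\cite{BD}, infinitely many modules are told apart by the primes modulo which they become free (Section~\ref{sec:primes}). Primes do not separate all of the complexes~\eqref{eq:example}. To do that we use the localizations at polynomials introduced by Cochran, Harvey and Leidy~\cite{CHL} (Section~\ref{sec:localization}).

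Asphericity is not essential to the method. In the last section we allow torsion and obtain the following.

\begin{introB}
Let $G=\langle x,y~|~r\rangle$, where $r$ has non-zero exponent sum in at least one generator and is not a power of a primitive element. Then there are infinitely many homotopy types of $2$-complexes with fundamental group $G$ and Euler characteristic $1$.
\end{introB}

We do not classify the $2$-complexes over any of these groups, and we do not solve the D(2) problem for them. Nor does our method reach groups, such as closed orientable surface groups, in which every non-cyclic two-generator subgroup has $\beta_1=2$.

\section{Two-Complexes and Stably Free Modules}\label{sec:complexes}

All modules are left modules. A homotopy equivalence between two complexes with fundamental group $G$ induces an automorphism $\theta$ of $G$ and a $\theta$-semilinear isomorphism of second homotopy modules. The properties of modules that we use to distinguish complexes must therefore be insensitive to automorphisms of $G$. We begin with some well-known facts.

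\begin{prop}\label{prop:standard}
Suppose $X$ is an aspherical $2$-complex with fundamental group $G$, and $Y$ is any $2$-complex with fundamental group $G$. Then
\begin{itemize}
\item[1.] $\pi_2(Y)$ is a stably free $\Z G$-module of rank $\chi(Y)-\chi(X)$;
\item[2.] $Y$ is standard if and only if $\pi_2(Y)$ is free;
\item[3.] if $Y$ is exotic then $\chi(Y)\geq\chi(X)+1$.
\end{itemize}
\end{prop}

\begin{proof}
The module $\pi_2(Y)=H_2(\widetilde Y)$ is the kernel of $C_2(\widetilde Y)\to C_1(\widetilde Y)$. Part $1$ follows by using Schanuel's lemma to compare $C_*(\widetilde Y)$ with the free resolution $C_*(\widetilde X)$ of $\Z$.

A standard complex has free $\pi_2$. Conversely, since $X$ has dimension at most two, some map $X\to Y$ induces an isomorphism on $\pi_1$. A basis of $\pi_2(Y)$ extends it to a map $X\vee S^2\vee\dots\vee S^2\to Y$ that induces isomorphisms on the homology of universal covers, and so is a homotopy equivalence.

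Part $3$ holds because a stably free $\Z G$-module of rank zero vanishes, by Kaplansky's theorem that one-sided inverses of square matrices over $\mathbb{C}G$ are two-sided~\cite{Mo}.
\end{proof}

\subsection{Admissible pairs and their complexes}

\begin{defn}\label{def:admissible}
A pair $(a,b)$ of elements of a group $G$ is \textbf{admissible of order $m$} if
\begin{itemize}
\item[1.] $a$ has finite order $m$ in the abelianization of the subgroup $\langle a,b\rangle$, and
\item[2.] some homomorphism from $G$ to a locally indicable group is non-trivial on $a$.
\end{itemize}
\end{defn}

Condition $1$ provides a word $w$ in two letters, with exponent sums $m$ and $0$ respectively, such that $w(a,b)=1$ in $G$.

\begin{lem}\label{lem:admissible}
If a locally indicable group $G$ contains a non-cyclic two-generator subgroup $H$ with $\beta_1(H)=1$, then $G$ has an admissible pair.
\end{lem}

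\begin{proof}
Choose an epimorphism $\epsilon:H\to\Z$. The Euclidean algorithm, performed by Nielsen moves on a generating pair, yields generators $a,b$ of $H$ with $\epsilon(a)=0$ and $\epsilon(b)=1$. Since $\beta_1(H)=1$, the element $a$ has finite order in $H_1(H)$. Since $H$ is not cyclic, $a\neq 1$.
\end{proof}

Given $m\geq1$, we shall always denote by $k$ and $n$ integers such that
\begin{equation}\label{eq:kn}
k\geq 2,\qquad n\geq 1,\qquad k^m-1~\text{divides}~n.
\end{equation}

\begin{lem}\label{lem:collapse}
Let $w$ be a word in two letters with exponent sums $m\geq 1$ and $0$, and let $k,n$ satisfy~\eqref{eq:kn}. Suppose $a,b,z$ are elements of a group such that
$$
aza^{-1}=z^k,\qquad bzb^{-1}=z^n,
$$
and such that $w(a,b)$ commutes with $z$. Then $z=1$.
\end{lem}

\begin{proof}
If $kn$ divides $j$, then conjugation by $a^{\pm1}$ sends $z^j$ to $z^{jk^{\pm1}}$, and conjugation by $b^{\pm1}$ sends $z^j$ to $z^{jn^{\pm1}}$. Let $L$ be the length of $w$ and set $N=(kn)^L$. Conjugate $z^N$ by the letters of $w(a,b)$, one at a time. Before each step the exponent is divisible by $kn$, so
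$$
w(a,b)\,z^N\,w(a,b)^{-1}=z^{Nk^m}.
$$
Hence $z^{N(k^m-1)}=1$, and the order of $z$ divides $(kn)^{L+1}$. On the other hand, $z^k$ and $z^n$ are conjugate to $z$ and so have the same order as $z$. That order is therefore coprime to $kn$, and must be $1$.
\end{proof}

\begin{defn}\label{def:complexes}
Suppose $(a,b)$ is an admissible pair of order $m$ in $G$, and $k,n$ satisfy~\eqref{eq:kn}. Let $P_{k,n}$ be the kernel of
$$
\partial:\Z G\oplus\Z G\to\Z G,\qquad \partial(x,y)=x(a-k)+y(b-n).
$$
If $X$ is a $2$-complex with fundamental group $G$, represent $a$ and $b$ by edge loops in $X$, and let $z$ denote the new circle in $X\vee S^1$. Let $X_{k,n}$ be obtained from $X\vee S^1$ by attaching two $2$-cells, along $aza^{-1}z^{-k}$ and $bzb^{-1}z^{-n}$.
\end{defn}

\begin{prop}\label{prop:realize}
With this notation (and with $X$ not necessarily aspherical),
\begin{itemize}
\item[1.] $\pi_1(X_{k,n})\cong G$ and $\chi(X_{k,n})=\chi(X)+1$;
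\item[2.] $\pi_2(X_{k,n})\cong\pi_2(X)\oplus P_{k,n}$;
\item[3.] $\partial$ is surjective, so $P_{k,n}\oplus\Z G\cong\Z G\oplus \Z G$;
\item[4.] for any ring homomorphism $\Z G\to\Lambda$,
$$
\Lambda\otimes_{\Z G}P_{k,n}\cong\{(x,y)\in\Lambda\oplus\Lambda~|~x(a-k)+y(b-n)=0\},
$$
and this module is free of rank one if $a-k$ or $b-n$ is a unit of $\Lambda$.
\end{itemize}
\end{prop}

\begin{proof}
The relation $w(a,b)=1$ holds in $\pi_1(X_{k,n})$, so $z=1$ there by Lemma~\ref{lem:collapse}. Once $z=1$ the two new relators are trivial. This gives part $1$.

Since $z=1$, the new circle lifts to a closed edge $e$ in the universal cover. In the boundary of a lift of the first new $2$-cell, the path covering $a$ is traversed once in each direction and cancels, leaving $(a-k)e$. Likewise the second new cell has boundary $(b-n)e$. Thus $C_*(\widetilde X_{k,n})$ is the direct sum of $C_*(\widetilde X)$ and the complex $\partial:\Z G\oplus\Z G\to\Z G$, placed in degrees $2$ and $1$. Taking $H_2$ gives part $2$, and the vanishing of $H_1$ gives part $3$.

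The sequence defining $P_{k,n}$ is therefore split exact, and it remains exact after tensoring with $\Lambda$. If $a-k$ is a unit of $\Lambda$ then projection to the second coordinate is an isomorphism from the kernel to $\Lambda$. If $b-n$ is a unit, use the first coordinate.
\end{proof}

For a one-relator group the extra generator is unnecessary.

\begin{ex}\label{ex:tworelator}
Let $G=\langle a,b~|~r\rangle$, where $r$ is not a proper power and has exponent sums $m\geq1$ in $a$ and $0$ in $b$. (Any word outside the commutator subgroup has such exponent sums in a suitable basis of the free group.) The presentation complex is aspherical~\cite{Ly} and $G$ is locally indicable~\cite{Br,Ho}. Assume $G$ is not cyclic, so that $(a,b)$ is admissible of order $m$. Put $n=k^m-1$, and let $Y_k$ be the complex of the presentation
$$
\langle\, a,b~|~ara^{-1}r^{-k},\ \ brb^{-1}r^{-n}\,\rangle.
$$
Lemma~\ref{lem:collapse}, with $z=w(a,b)=r$, shows that $\pi_1(Y_k)=G$. Let $c\in C_1(\widetilde Y_k)$ be the cycle traced by $r$. The two $2$-cells have boundaries $(a-k)c$ and $(b-n)c$. The annihilator of $c$ in $\Z G$ is zero, by the asphericity of $\langle a,b~|~r\rangle$. Hence $\pi_2(Y_k)\cong P_{k,n}$. The presentations~\eqref{eq:example} are of this form with $m=1$.
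\end{ex}

\section{Leading Coefficients in Twisted Laurent Polynomial Rings}\label{sec:laurent}

Let $S$ be a domain, not necessarily commutative, and let $\sigma$ be an automorphism of $S$. Let $R=S[t^{\pm1};\sigma]$ be the ring of finite sums $\sum s_it^i$, with $ts=\sigma(s)t$. A non-zero element of $R$ has a \emph{top coefficient}, a \emph{bottom coefficient}, and a \emph{span}, the difference between its highest and lowest exponents. If the highest exponent of $g$ is $j$, then
$$
\operatorname{top}(gf)=\operatorname{top}(g)\,\sigma^j(\operatorname{top}(f)),
$$
and there is a similar formula for bottom coefficients. Thus $R$ is a domain and span is additive under multiplication. Since a one-sided inverse in a domain is two-sided, we also have:
\begin{itemize}
\item[i.] If the top (respectively bottom) coefficient of $gf$ is a unit, then so is that of $f$.
\item[ii.] If $f$ has span $e$ and both of its extreme coefficients are units, then $R/Rf$ is a free $S$-module on the classes of $1,t,\dots,t^{e-1}$.
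\end{itemize}
In (ii), these classes generate by long division. They are independent because a non-zero multiple of $f$ has span at least $e$.

The next result is the source of all of our non-freeness statements. It should be compared with~\cite[Section 1]{St}.

\begin{prop}\label{prop:notprincipal}
Suppose $\alpha\in S$ is not a unit, and $\beta=ut^d-c$, where $d\geq1$ and $u,c$ are units of $S$. If $R\alpha+R\beta=R$, then the left ideal
$$
J=\{x\in R~|~x\alpha\in R\beta\}
$$
is not principal. Consequently the $R$-module $\{(x,y)~|~x\alpha+y\beta=0\}$ is not cyclic.
\end{prop}

\begin{proof}
Let $N=R/R\beta$ and let $\varepsilon_j\in N$ be the class of $t^j$. Since
$$
t^j\beta=\sigma^j(u)t^{j+d}-\sigma^j(c)t^j,
$$
the element $\varepsilon_{j+d}$ is a unit multiple of $\varepsilon_j$. Together with (ii), this gives a decomposition of $S$-modules
$$
N=\bigoplus_{i\in\Z/d}N_i,
$$
where $N_i$ is free of rank one on $\varepsilon_j$, for any $j\equiv i \pmod d$.

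Let $v=\alpha\varepsilon_0$ be the class of $\alpha$. By hypothesis the map $R\to N$ given by $x\mapsto xv$ is surjective, and its kernel is $J$. So the elements $t^jv=\sigma^j(\alpha)\varepsilon_j$ generate $N$ over $S$. Each lies in a single summand, and therefore $N_0$ is generated by the elements $t^{jd}v$. Only finitely many of them are needed to express $\varepsilon_0$. Hence, for some $h$,
$$
N_0=\sum_{|j|\leq h}S\,t^{jd}v.
$$
Both $t^{(h+1)d}v$ and $t^{-(h+1)d}v$ belong to $N_0$. Writing each of them in terms of these generators produces an element of $J$ with top coefficient $1$, and an element of $J$ with bottom coefficient $1$.

Now suppose that $J=Rf$. By (i), both extreme coefficients of $f$ are units. Let $e$ be the span of $f$. By (ii), the elements $v,tv,\dots,t^{e-1}v$ form an $S$-basis of $N\cong R/Rf$. Those whose exponent is divisible by $d$ then form an $S$-basis of $N_0$. But $N_0\cong S$ is non-zero, and it is indecomposable because a domain has no idempotents other than $0$ and $1$. So this basis consists of $v$ alone. Thus $S\alpha=S$ and $\alpha$ is a unit, a contradiction.

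The last assertion follows because projection to the first coordinate maps the module in question onto $J$.
\end{proof}

\section{Distinguishing Homotopy Types by Reduction at a Prime}\label{sec:primes}

We can now say exactly when $P_{k,n}$ becomes free over a field.

\begin{thm}\label{thm:fields}
Suppose $(a,b)$ is an admissible pair in $G$, and $G\to Q$ is a homomorphism to a locally indicable group that is non-trivial on $a$. Let $F$ be a field. Then $FQ\otimes_{\Z G}P_{k,n}$ is free of rank one if $kn=0$ in $F$, and is not cyclic otherwise. The same is true of $FG\otimes_{\Z G}P_{k,n}$.
\end{thm}

The proof is given in Subsection~\ref{sub:proof}. First we draw the topological consequences.

\subsection{The main theorem and its corollaries}

\begin{thm}\label{thm:main}
Suppose $X$ is an aspherical $2$-complex whose fundamental group $G$ has an admissible pair of order $m$. Then every $X_{k,n}$ is exotic, while $X_{k,n}\vee S^2$ is standard. The set of primes dividing $kn$ is determined by the homotopy type of $X_{k,n}$. In particular, as $q$ ranges over the primes not dividing $2(2^m-1)$, the complexes
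$$
X_{2,\,(2^m-1)q}
$$
represent infinitely many distinct homotopy types with fundamental group $G$ and Euler characteristic $\chi(G)+1$.
\end{thm}

\begin{proof}[Proof that Theorem~\ref{thm:fields} implies Theorem~\ref{thm:main}]
For a $2$-complex $Y$ with fundamental group $G$, let $\Pi(Y)$ be the set of primes $p$ such that $\F_p\otimes_\Z\pi_2(Y)$ is a cyclic $\F_pG$-module. A semilinear isomorphism preserves cyclicity, so $\Pi(Y)$ is a homotopy invariant. By Proposition~\ref{prop:realize} we have $\pi_2(X_{k,n})\cong P_{k,n}$. By Theorem~\ref{thm:fields}, $\Pi(X_{k,n})$ is then the set of primes dividing $kn$. The only standard complex of the same Euler characteristic is $X\vee S^2$, and $\Pi(X\vee S^2)$ contains every prime. So $X_{k,n}$ is exotic. Finally, $\pi_2(X_{k,n}\vee S^2)\cong P_{k,n}\oplus\Z G$ is free, so $X_{k,n}\vee S^2$ is standard by Proposition~\ref{prop:standard}.
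\end{proof}

Combining this with Lemma~\ref{lem:admissible} gives the statement announced in the introduction.

\begin{cor}\label{cor:li}
Suppose $G$ is a locally indicable two-dimensional group that contains a non-cyclic two-generator subgroup $H$ with $\beta_1(H)=1$. Then there are infinitely many homotopy types of exotic $2$-complexes with fundamental group $G$ and Euler characteristic $\chi(G)+1$.
\end{cor}

\begin{cor}\label{cor:roots}
The conclusion of Corollary~\ref{cor:li} holds for any locally indicable two-dimensional group that contains distinct elements $x,x'$ with $x^j=(x')^j$ for some $j\neq0$.
\end{cor}

\begin{proof}
Let $H=\langle x,x'\rangle$. The relation gives $\beta_1(H)\leq1$, and local indicability gives $\beta_1(H)\geq1$. If $H$ were cyclic it would be infinite cyclic, and the relation would force $x=x'$.
\end{proof}

\begin{cor}\label{cor:classes}
Suppose $G$ is
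\begin{itemize}
\item[1.] a Baumslag--Solitar group, or
\item[2.] a two-dimensional solvable group, or
\item[3.] the group of a knot of tunnel number at most one, or of a satellite knot with a companion of tunnel number one.
\end{itemize}
If $G$ is abelian then every $2$-complex with fundamental group $G$ is standard. Otherwise there are infinitely many homotopy types of exotic $2$-complexes with fundamental group $G$ and Euler characteristic $1$.
\end{cor}

\begin{proof}
The abelian groups that occur are $1$, $\Z$ and $\Z^2$. Finitely generated projective modules over their integral group rings are free~\cite{Sw}, so Proposition~\ref{prop:standard} applies. Suppose from now on that $G$ is not abelian.

The group $BS(u,v)$ is a torsion-free one-relator group. It is therefore two-dimensional, with $\chi=0$, and locally indicable~\cite{Ly,Br,Ho}. If $u\neq v$ then $\beta_1(G)=1$ and we take $H=G$ in Corollary~\ref{cor:li}. If $u=v$ then $x$ and $yxy^{-1}$ have the same $u^{th}$ power. They are distinct since $G$ is not abelian, so Corollary~\ref{cor:roots} applies.

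A finitely generated solvable group of cohomological dimension two is isomorphic to some $BS(1,v)$~\cite{Gi}, and one of smaller dimension is cyclic. Thus case $2$ reduces to case $1$.

A knot exterior is aspherical~\cite{Pa} and collapses to a $2$-complex with $\chi=0$. Its group is locally indicable~\cite{HS}. The group of a non-trivial knot of tunnel number one is non-cyclic, has two generators, and has $\beta_1=1$. It embeds in the group of any satellite of that knot. Apply Corollary~\ref{cor:li}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fields}}\label{sub:proof}

If $kn=0$ in $F$, then $a-k=a$ or $b-n=b$. This is a unit of both $FG$ and $FQ$, so both modules are free of rank one by Proposition~\ref{prop:realize}.

Assume that $kn\neq0$ in $F$. If $FG\otimes_{\Z G}P_{k,n}$ were cyclic then $FQ\otimes_{\Z G}P_{k,n}$ would be too, so it suffices to treat the latter. We continue to write $a$ and $b$ for their images in $Q$, and we set
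$$
H=\langle a,b\rangle\subset Q,\qquad \alpha=a-k,\qquad\beta=b-n.
$$
A locally indicable group is torsion-free, and its group algebra over any field is a domain~\cite{Hi1}. In particular $a$ has infinite order. Since $k\neq0$ in $F$, the element $\alpha$ is not a unit of the Laurent polynomial ring $F\langle a\rangle$. It is not a unit of $FQ$ either, because the part of an inverse supported on $\langle a\rangle$ would be an inverse in $F\langle a\rangle$.

For a subgroup $L$ with $H\subset L\subset Q$, put
$$
J_L=\{x\in FL~|~x\alpha\in FL\,\beta\}.
$$
The algebra $FQ$ is the direct sum of the subspaces $g\cdot FL$, where $g$ runs over representatives of the left cosets of $L$. Right multiplication by an element of $FL$ preserves each summand. It follows that $J_L=J_Q\cap FL$. It also follows, by projecting the equation $1=x\alpha+y\beta$ of Proposition~\ref{prop:realize} to the summand $FL$, that
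\begin{equation}\label{eq:unimodular}
FL\,\alpha+FL\,\beta=FL.
\end{equation}

We claim that $J_H\neq0$. Write $1=x\alpha+y\beta$ with $x,y\in FH$. Multiplying on the left by $\alpha$ gives $(1-\alpha x)\alpha=\alpha y\beta$. So $x_0=1-\alpha x$ lies in $J_H$, and $x_0\neq0$ because $\alpha$ is not a unit.

Now suppose that $FQ\otimes_{\Z G}P_{k,n}$ is cyclic. Its projection to the first coordinate is $J_Q$, so $J_Q=FQ\,f$ for some $f\neq0$. After multiplying $f$ on the left by an element of $Q$, we may assume that its support contains the identity. Let $L$ be the subgroup generated by $H$ and the support of $f$. The decomposition into cosets gives
\begin{equation}\label{eq:principal}
J_L=(FQ\,f)\cap FL=FL\,f.
\end{equation}
The group $L$ is finitely generated and non-trivial, so there is an epimorphism $\phi:L\to\Z$. Choose $t\in L$ with $\phi(t)=1$. Then
$$
FL=S[t^{\pm1};\sigma],
$$
where $S$ is the domain $F[\ker\phi]$ and $\sigma$ is conjugation by $t$. Since $a$ has finite order in the abelianization of $H$, we have $\phi(a)=0$. Thus $\alpha$ is a non-unit of $S$.

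We claim that $\phi(b)\neq0$. Otherwise $FH\subset S$, so $x_0$ has span zero. By~\eqref{eq:principal}, $x_0$ is a multiple of $f$, so $f$ also has span zero. As the support of $f$ contains the identity, it lies entirely in $\ker\phi$. But then $\phi$ vanishes on a generating set of $L$, which is absurd.

Replacing $\phi$ by $-\phi$ and $t$ by $t^{-1}$ if necessary, we may assume that $d=\phi(b)$ is positive. Then $\beta=ut^d-n$, where $u\in\ker\phi$ and $n\in F^\times$ are units of $S$. By~\eqref{eq:unimodular}, Proposition~\ref{prop:notprincipal} applies and shows that $J_L$ is not principal. This contradicts~\eqref{eq:principal} and completes the proof of Theorem~\ref{thm:fields}.\qed

\section{Distinguishing Homotopy Types by Localization at Polynomials}\label{sec:localization}

The invariant $\Pi$ does not separate all of our complexes. For example, it takes the value $\{2,3\}$ on each of the presentations~\eqref{eq:example} with $k=3,4,9$. In this section we show that the integer $k$ itself is a homotopy invariant when $a$ is visible in the Alexander module.

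Suppose $G$ is finitely generated and $\beta_1(G)=1$. Let $K$ be the kernel of an epimorphism $\phi:G\to\Z$. Let $A$ be the quotient of $H_1(K)$ by its torsion subgroup, written multiplicatively. Thus $A\otimes\Q$ is the rational Alexander module of $G$. Let $\G$ be the quotient of $G$ by the kernel of $K\to A$, so that there is an extension
$$
1\to A\to\G\to\Z\to1.
$$
Every automorphism of $G$ induces an automorphism of $\G$ that preserves $A$. Choosing $t\in\G$ with $\phi(t)=1$ identifies $\Q\G$ with $\Q A[t^{\pm1};\sigma]$, where $\Q A$ is a commutative domain.

Following~\cite[Section 4]{CHL}, we invert all of the evaluations on $A$ of a fixed polynomial.

\begin{defn}\label{def:localization}
For an integer $\ell\geq2$, let
$$
\Sigma_\ell=\{(y_1-\ell)\cdots(y_s-\ell)~|~y_i\in A,\ s\geq0\}\subset\Q A.
$$
This is a multiplicatively closed set of non-zero elements, and it is invariant under $\sigma$. Let $S_\ell=\Sigma_\ell^{-1}\Q A$ and $R_\ell=S_\ell[t^{\pm1};\sigma]$.
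\end{defn}

The ring $R_\ell$ is the localization of $\Q\G$ at $\Sigma_\ell$. Since $\Sigma_\ell$ is preserved by every automorphism of $A$, each automorphism of $G$ induces an automorphism of $R_\ell$. Hence the cyclicity of $R_\ell\otimes_{\Z G}\pi_2(Y)$ depends only on the homotopy type of $Y$.

\begin{lem}\label{lem:nonunit}
If $a\in A$ is non-trivial and $k>\ell\geq2$, then $a-k$ is not a unit of $S_\ell$.
\end{lem}

\begin{proof}
If it were, there would be an equation
$$
(a-k)\,g=(y_1-\ell)\cdots(y_s-\ell)
$$
in $\Q A$. This equation takes place in $\Q A_0$ for some finitely generated, hence free abelian, subgroup $A_0\subset A$. Choose a basis $z_1,\dots,z_h$ of $A_0$ such that $a=z_1^v$ with $v\geq1$. Define a ring homomorphism $\psi:\Q A_0\to\mathbb{C}$ by
$$
\psi(z_1)=k^{1/v}e^{2\pi i/v},\qquad \psi(z_j)=1\quad(j>1).
$$
Then $\psi(a)=k$, so $\psi(y_j)=\ell$ for some $j$. But $\psi(y_j)=k^{u/v}e^{2\pi iu/v}$ for some integer $u$. This is a positive real number only if $v$ divides $u$, in which case it is an integer power of $k$. Since $1<\ell<k$, we have a contradiction.
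\end{proof}

\begin{thm}\label{thm:k}
Suppose $G$ is finitely presented with $\beta_1(G)=1$, and $(a,b)$ is an admissible pair such that $a$ has non-trivial image in $A$. Let $Y$ and $Y'$ be $2$-complexes with fundamental group $G$ such that $\pi_2(Y)\cong P_{k,n}$ and $\pi_2(Y')\cong P_{\ell,n'}$. If $Y$ and $Y'$ are homotopy equivalent, then $k=\ell$.
\end{thm}

\begin{proof}
Note first that $a\in K$, by condition $1$ of Definition~\ref{def:admissible}. If $b$ were also in $K$, then $\langle a,b\rangle$ would map to the torsion-free abelian group $A$, and the same condition would make $a$ trivial in $A$. So $\phi(b)\neq0$, and we may choose the sign of $\phi$ so that $d=\phi(b)\geq1$. Then $b=ut^d$ in $\G$, with $u\in A$.

Suppose that $k>\ell$. The element $a-\ell$ is a unit of $R_\ell$, so $R_\ell\otimes_{\Z G}P_{\ell,n'}$ is cyclic by Proposition~\ref{prop:realize}. On the other hand, $\alpha=a-k$ is a non-unit of the domain $S_\ell$ by Lemma~\ref{lem:nonunit}, and both coefficients of $\beta=ut^d-n$ are units of $S_\ell$. By Propositions~\ref{prop:realize} and~\ref{prop:notprincipal}, the module $R_\ell\otimes_{\Z G}P_{k,n}$ is not cyclic. Thus $Y$ and $Y'$ are not homotopy equivalent. The case $k<\ell$ is symmetric.
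\end{proof}

\begin{cor}\label{cor:alldistinct}
Let $G=\langle a,b~|~r\rangle$ be as in Example~\ref{ex:tworelator}, and suppose that the rational Alexander module of $G$ is non-zero. Then the two-generator, two-relator complexes $Y_k$, $k\geq2$, are exotic and pairwise homotopy inequivalent.
\end{cor}

\begin{proof}
The subgroup $K$ is the normal closure of $a$. Since $A$ is non-trivial, so is the image of $a$ in $A$. The complexes are therefore distinct by Theorem~\ref{thm:k}. They are exotic because, by Theorem~\ref{thm:fields}, the rank one module $\pi_2(Y_k)$ is not free.
\end{proof}

This applies to $BS(u,v)$ whenever $u\neq v$, and to the group of every non-trivial two-bridge knot. In particular it proves the assertions made about~\eqref{eq:example}.

\section{Another Application: One-Relator Groups with Torsion}\label{sec:torsion}

Theorem~\ref{thm:fields} asks only for a locally indicable quotient of $G$. This allows us to treat some groups that are not two-dimensional.

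\begin{thm}\label{thm:onerelator}
Let $G=\langle x,y~|~r\rangle$, where $r$ has non-zero exponent sum in at least one generator and is not a power of a primitive element. Then there are infinitely many homotopy types of $2$-complexes with fundamental group $G$ and Euler characteristic $1$.
\end{thm}

\begin{proof}
Write $r=s^h$, where $h\geq1$ and $s$ is not a proper power, and let $Q=\langle x,y~|~s\rangle$. The group $Q$ is locally indicable~\cite{Br,Ho}. It is not infinite cyclic, because a one-relator group with non-trivial relator is free only if that relator is primitive~\cite[Proposition II.5.10]{LS}. Since $Q$ is torsion-free and $s$ has finite order in $G$, the kernel of $G\to Q$ is the subgroup generated by all elements of finite order. Hence every automorphism of $G$ induces an automorphism of $Q$.

Choose a basis $a,b$ of the free group in which $r$ has exponent sums $m\geq1$ and $0$. The image of $a$ in $Q$ is non-trivial, since otherwise $Q$ would be infinite cyclic. Thus $(a,b)$ is an admissible pair of order $m$ in $G$.

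Let $X$ be the complex of the given presentation, so $\chi(X)=0$. By Lyndon's identity theorem~\cite{Ly}, $\pi_2(X)$ is isomorphic to the left ideal $\Z G(s-1)$. Its generator is annihilated by $1+s+\dots+s^{h-1}$, whose image in $\F_pQ$ is $h$. So $\F_pQ\otimes_{\Z G}\pi_2(X)=0$ for each prime $p$ not dividing $h$. For such $p$, Proposition~\ref{prop:realize} gives
$$
\F_pQ\otimes_{\Z G}\pi_2(X_{k,n})\cong\F_pQ\otimes_{\Z G}P_{k,n}.
$$
By Theorem~\ref{thm:fields}, this module is cyclic if and only if $p$ divides $kn$. Its cyclicity is a homotopy invariant, because automorphisms of $G$ descend to $Q$. Therefore the complexes $X_{2,(2^m-1)q}$, where $q$ ranges over the primes not dividing $2h(2^m-1)$, are pairwise homotopy inequivalent. Each has fundamental group $G$ and Euler characteristic $1$.
\end{proof}

\end{document}
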